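\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tZ}{\widetilde{Z}}

\title{The exact rate of decay of equivariant Szeg\"{o} kernels
under Hamiltonian actions\\ of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact connected Lie group act on a positive line bundle over a projective manifold,
and let $\Pi_{k\nu}$ be the components of the Szeg\"{o} kernel along a ladder of irreducible
representations. Under a transversality assumption on the moment map, these kernels are known
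to be $O(k^{-\infty})$ off a certain locus. We determine the exact locus and the optimal rate,
without transversality or freeness. For an invariant metric of class $\mathcal{C}^r$, $r>2$,
we prove that
$|\Pi_{k\nu}(x,y)|\le \exp\big(-(\sqrt{r-2}\,\delta(x,y)-o(1))\sqrt{k\log k}\,\big)$,
where $\delta$ is a sub-Riemannian distance between orbits, measured inside the fibres of the
moment map. For a generic invariant metric this exponent is attained near every pair of points.
\end{abstract}

\section{Introduction}

When a compact Lie group acts on a polarized K\"{a}hler manifold, the Hardy space of the
polarization splits into isotypical components, each with its own Szeg\"{o} kernel. Galasso and
Paoletti \cite{GP1} proved for $U(2)$ that along a ray in weight space these kernels decrease
faster than any power of the weight, except on a locus defined by the moment map. Here we find
out how fast they really decrease, for every compact connected group.

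Let $M$ be a connected projective manifold of dimension $d\ge1$, $A$ an ample line bundle on $M$,
and $G$ a compact connected Lie group acting on $A$ by holomorphic line bundle automorphisms.
By a \emph{metric} we mean a $G$-invariant Hermitian metric $h$ on $A$, of H\"{o}lder class
$\mathcal{C}^r$ with $2<r\le\infty$, whose curvature is $-2i\omega$ with $\omega$ positive.
Lengths on $M$ refer to $\omega(\cdot,J\cdot)$.

The unit circle bundle $\pi:X\to M$ of $A^\vee$ carries the connection form $\alpha$, with
$\dd\alpha=2\pi^*\omega$, and the volume form
$\dd V_X=\frac{1}{2\pi}\alpha\wedge\pi^*\omega^d/d!$. Vectors in $\ker\alpha$ are called
horizontal. The circle bundles of different metrics are identified by radial projection.
We fix an invariant scalar product on $\mathfrak{g}$, rational on the weight lattice, and
identify $\mathfrak{g}^\vee$ with $\mathfrak{g}$. The moment map $\Phi$, viewed on $M$ or on $X$,
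is given by $\langle\Phi,\xi\rangle=-\alpha(\xi_X)$. The Hardy space of $X$ is
$\bigoplus_{l\ge0}H_l$, with $H_l\cong H^0(M,A^{\otimes l})$, and $G$ acts on it by
$(gs)(x)=s(g^{-1}x)$.

Fix a dominant integral weight $\nu\neq0$, possibly singular, and an integral weight $\sigma$
fixed by the stabilizer $G_\nu$. The weights $\lambda_k:=k\nu+\sigma$ are dominant for $k\gg0$.
Let $H_{k,l}\subseteq H_l$ be the isotypical component of highest weight $\lambda_k$, let
$\Pi_{k,l}(x,y)$ be its reproducing kernel, and set
$$
\Pi_{k\nu}:=\sum_{l}\Pi_{k,l},\qquad X':=\{x\in X:\Phi(x)\neq0\}.
$$
The series converges locally uniformly on $X'\times X'$ (Lemma \ref{lem:hw}). The setting of
\cite{GP1} is $G=U(2)$, $\sigma=(-1,0)$ and $X'=X$. We say that \emph{the ladder occurs} if
$H_{k,l}\ne0$ for some $k,l\ge0$. This is automatic when $\sigma=0$, and when it fails all the
kernels vanish.

\begin{defn}
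Let $\mathcal{O}$ be the coadjoint orbit of $\nu$ and
$\mathcal{C}(\mathcal{O}):=\mathbb{R}_{>0}\cdot\mathcal{O}$. We set
\begin{align*}
\mathcal{Z}_\nu&:=\{(x,y):\Phi(x)\in\mathcal{C}(\mathcal{O}),\ y\in G\cdot x\},\\
\mathcal{Y}_\nu&:=\{(x,y):\Phi(x)=\Phi(y)\in\mathcal{C}(\mathcal{O})\},\qquad
\mathcal{W}_\nu:=\mathcal{Z}_\nu\cap\mathcal{Y}_\nu .
\end{align*}
\end{defn}

Theorem 1.1 of \cite{GP1} states that $\Pi_{k\nu}=O(k^{-\infty})$ on compact sets disjoint from
$\mathcal{Z}_\nu$, provided that $\Phi$ vanishes nowhere and is transverse to
$\mathcal{C}(\mathcal{O})$. Paoletti \cite{P2} extended this to general compact connected groups
and regular weights, under the same assumptions on $\Phi$. We begin with an estimate that needs
neither assumption. Put
$$
\Delta:=|\Phi(x)-\Phi(y)|+\dist\big(\Phi(x),\mathcal{C}(\mathcal{O})\big),\qquad
D:=\dist_X(x,G\cdot y),
$$
and, throughout the paper, $\Lambda:=\sqrt{k\log k}$.

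\begin{thm}\label{thm:uniform}
Let $h$ be smooth and let $X_1\subseteq X'$ be compact. There exist $c,N>0$ such that for every
$B>0$, uniformly for $x,y\in X_1$ and $k\gg0$,
$$
|\Pi_{k\nu}(x,y)|\le C_B\,k^N\exp\Big(-c\,k\,\Delta^2-\min\big\{c\,k\,D^2,\;B\,\Lambda\,D\big\}\Big).
$$
\end{thm}

Thus rapid decrease holds off $\mathcal{W}_\nu$, which in the setting of \cite{GP1} has
codimension two in $\mathcal{Z}_\nu$. Under transversality, $\Delta$ dominates the distance from
$x$ to $\Phi^{-1}(\mathcal{C}(\mathcal{O}))$. Hence the estimates at distance $k^{\epsilon-1/2}$
in Theorem 1.3 of \cite{GP1} and Theorems 1.1 and 1.2 of \cite{P2} follow as well. The locus
$\mathcal{W}_\nu$ cannot be made smaller.

\begin{thm}\label{thm:locus}
Let $h$ be smooth and assume that the ladder occurs. If $\mathcal{U}\subseteq X'\times X'$ is
open and meets $\mathcal{W}_\nu$, then
$\limsup_{k\to\infty}\sup_{\mathcal{U}}|\Pi_{k\nu}|>0$.
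\end{thm}

Off $\mathcal{Y}_\nu$ the decay is exponential. On $\mathcal{Y}_\nu$ it is governed by the
following quantity.

\begin{defn}\label{defn:delta}
For $(x,y)\in\mathcal{Y}_\nu$ let
$$
\delta(x,y):=\sqrt{\frac{|\nu|}{|\Phi(x)|}}\;\inf_\gamma\,\mathrm{length}(\pi\circ\gamma),
$$
where $\gamma$ ranges over the horizontal Lipschitz curves in $X$ which join $x$ to $G\cdot y$
and along which $\Phi$ is constant. Off $\mathcal{Y}_\nu$ let $\delta:=+\infty$.
\end{defn}

\begin{defn}
The \emph{rate function} of a sequence of functions $f_k$ is
$$
q\mapsto\liminf_{k\to\infty,\ q'\to q}\ \frac{-\log|f_k(q')|}{\sqrt{k\log k}} .
$$
We denote by $\mathcal{I}$ the rate function of $\Pi_{k\nu}$ on $X'\times X'$.
\end{defn}

Equivalently, $\mathcal{I}(x,y)$ is the supremum of the $L$ such that
$\Pi_{k\nu}=O(e^{-L\Lambda})$ uniformly near $(x,y)$. Let $\mathcal{M}^r$ be the space of metrics
that are $\mathcal{C}^r$-limits of smooth ones, with the $\mathcal{C}^r$ topology. It is a Baire
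space, and it contains all $\mathcal{C}^r$ metrics when $r\in\mathbb{N}\cup\{\infty\}$.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $2<r<\infty$.
\begin{enumerate}
\item For every metric of class $\mathcal{C}^r$ we have $\mathcal{I}\ge\sqrt{r-2}\;\delta$.
\item If the ladder occurs, then for all $h$ in a residual subset of $\mathcal{M}^r$
$$
\mathcal{I}(x,y)=\sqrt{r-2}\;\delta(x,y)\qquad\text{for all }x,y\in X'.
$$
\end{enumerate}
\end{thm}

For smooth metrics, the constant $B$ in Theorem \ref{thm:uniform} cannot be replaced by any
prescribed sequence tending to infinity, anywhere on $\mathcal{Y}_\nu\setminus\mathcal{W}_\nu$.

\begin{thm}\label{thm:smooth}
Assume that the ladder occurs, and let $B_k\to+\infty$. For all $h$ in a residual subset of
$\mathcal{M}^\infty$, and every open $\mathcal{U}\subseteq X'\times X'$ meeting
$\mathcal{Y}_\nu$, we have $\sup_{\mathcal{U}}|\Pi_{k\nu}|\ge e^{-B_k\Lambda}$ for infinitely
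many $k$.
\end{thm}

The fibres of $\Phi$ may be singular and the stabilizers may have positive dimension. The lower
bounds hold along subsequences of $k$ and on arbitrarily small neighborhoods, which is what the
optimality of a locally uniform estimate requires. We do not compute the exponential rate off
$\mathcal{Y}_\nu$.

We close with some comments on the literature. Ladder kernels were studied for tori in \cite{P1}
and for $SU(2)$ in \cite{GP2}. Scaling limits of a fixed isotype near a singular point of the
moment map are the subject of \cite{Ga}. For the ordinary Bergman kernel, the scale
$\sqrt{k\log k}$ was discovered by Christ. He proved upper bounds at this scale for smooth and
finitely differentiable metrics \cite{C2}, and constructed smooth examples with slow decay
\cite{C1}. Hezari and Xu \cite{HX} gave uniform and quantitative versions of the upper bounds.

Averaging such bounds over $G$ only detects the distance between orbits in $M$. It sees neither
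the constraint that $\Phi$ be constant nor any decay along the fibres of $\pi$. Moreover, a lower
bound must use invariant perturbations of $h$, which act on all the $H_l$ at once and cannot be
localized along those fibres. As \S\ref{sec:examples} shows, $\delta$ is not the distance of the
K\"{a}hler quotient either.

Several ideas below are borrowed. Iterating a local estimate in steps of length $\Lambda/k$, and
slowing the decay by an oscillating perturbation, are Christ's. Lemma \ref{lem:peak} follows
Tian's peak sections \cite{T}. Lemma \ref{lem:hw} is a Kempf--Ness estimate of the kind used in
\cite{FW} and \cite{BCV}.

\section{Examples}\label{sec:examples}

We compute $\delta$ for the Fubini--Study metric in two cases.

\subsection{Example 1}

Let $X=S^7$ be the unit sphere of complex $2\times2$ matrices, with $U(2)$ acting by
$S\mapsto Sg^{-1}$; up to conventions, this is the first example of \cite{GP1}. Then
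$\Phi(S)=iS^*S$. Let $\nu_1>\nu_2>0$ and $P:=\mathrm{diag}(\nu_1,\nu_2)/(\nu_1+\nu_2)$. The fibre
over $iP$ consists of the matrices $UP^{1/2}$ with $U$ unitary, and the first column of $U$
identifies its quotient by $G_\nu$ with $\mathbb{P}^1$. If $\xi\in\mathfrak{u}(2)$ is
off-diagonal, then $U\xi P^{1/2}$ is horizontal, orthogonal to the $G_\nu$-orbit, and of norm
$|\xi_{12}|$. Therefore $\delta=\sqrt{\nu_1+\nu_2}\;\dist_{\mathbb{P}^1}$. The distance of the
K\"{a}hler quotient is instead $\sqrt{\nu_1-\nu_2}\;\dist_{\mathbb{P}^1}$.

\subsection{Example 2}

Let $S^1$ act on $X=S^3$ by $t\cdot(z,w)=(t^{-1}z,t^{-2}w)$, and let $\nu=1$. Then
$\Phi=1+|w|^2$. On the torus $|w|^2=s\in(0,1)$ the orbits are labelled by
$\vartheta=\arg(w\bar z^2)\in\mathbb{R}/2\pi\mathbb{Z}$, and
$$
\delta(x,y)=\sqrt{s(1-s)}\,(1+s)^{-3/2}\,\dist\big(\vartheta(x),\vartheta(y)\big).
$$
So $\delta$ is positive and finite at most pairs with $\pi(x)=\pi(y)$.

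\section{Proof of Theorem \ref{thm:uniform}}

\subsection{Preliminaries}

In these preliminaries $h$ is of class $\mathcal{C}^r$, with $2<r<\infty$. A quantity is
\emph{negligible} if it is $O(e^{-ck})$ for some $c>0$.

\subsubsection{Highest weight vectors}

\begin{lem}\label{lem:hw}
If $s\in H_l$ is a highest weight vector of weight $\lambda$, then $l\Phi=\lambda$ wherever $|s|$
is maximal. In particular $|\lambda|\le Cl$. The kernel of a $G$-equivariant endomorphism $R$ of
$H_{k,l}$, $l\ge1$, satisfies
$$
|R(x,y)|\le C\|R\|\,l^N\exp\Big(-c\,l\min_{\beta\in G\cdot\lambda_k/l}
\big(|\Phi(x)-\beta|^2+|\Phi(y)-\beta|^2\big)\Big),
$$
with constants independent of $k$, $l$ and $R$.
\end{lem}

\begin{proof}
View $s$ as a function on $A^\vee$, homogeneous of degree $l$. The action extends to
$G_{\mathbb{C}}$, and $s(x)=(e^{i\xi}s)(e^{i\xi}x)$. By the Iwasawa decomposition,
$e^{i\xi}s=e^{\langle\lambda,j(\xi)\rangle}g(\xi)s$, where $g(\xi)\in G$ and $j$ is smooth and
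independent of $\lambda$. For $|\xi|\le1$,
$$
\langle\lambda,j(\xi)\rangle=-\langle\lambda,\xi\rangle+O(|\lambda||\xi|^2),\qquad
\log|e^{i\xi}x|=\langle\Phi(x),\xi\rangle+O(|\xi|^2).
$$
Hence
$|s(x)|\le\|s\|_\infty\exp\big(\langle l\Phi(x)-\lambda,\xi\rangle+C(l+|\lambda|)|\xi|^2\big)$.
At a maximum point this forces $l\Phi=\lambda$. Taking for $\xi$ a small negative multiple of
$\Phi(x)-\lambda/l$, we then get $|s(x)|\le\|s\|_\infty e^{-cl|\Phi(x)-\lambda/l|^2}$.

Let $(s_j)$ be an orthonormal basis of the highest weight vectors in $H_{k,l}$, and let $d_k$ be
the dimension of the irreducible representation. By Schur's lemma,
$$
R(x,y)=d_k\int_G\sum_j(Rs_j)(gx)\,\overline{s_j(gy)}\,\dd g .
$$
The $Rs_j$ are again highest weight vectors. Since $d_k$, $\dim H_l$ and
$\|s\|_\infty/\|s\|_{L^2}$ are polynomially bounded in $l$, the estimate follows.
\end{proof}

Fix a large integer $L_0$ and set
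$$
E_k:=\bigoplus_{l\le L_0k}H_{k,l},\qquad X_0:=\{x\in X:|\Phi(x)|>4|\nu|/L_0\}.
$$
Every compact subset of $X'$ lies in some $X_0$. By Lemma \ref{lem:hw}, the reproducing kernel
$\Pi'_k$ of $E_k$ differs negligibly from $\Pi_{k\nu}$ on $X_0\times X_0$. We may therefore work
with $\Pi_k'$. We call \emph{admissible} a sequence $R=(R_k)$ of $G\times S^1$-equivariant
endomorphisms of $E_k$ with bounded norms. We write $R_{k,l}$ for the blocks of $R_k$, and
$\mathcal{I}_R$ for the rate function of the kernels $R_k(x,y)$.

\subsubsection{Passing to the cone}

To treat the fibre direction like the others, we work on $Y:=A^\vee\setminus0$, of complex
dimension $n=d+1$. Its points are written $z=e^{\varrho/2}x$ with $x\in X$. Fix $a\ge1$ and put
$F:=a\varrho^2/2$ and $u:=a\varrho$. On $Y^+:=\{u>0\}$ the form
$$
\Omega:=\tfrac i2\partial\bar\partial F=u\,\omega+\tfrac12\,\dd u\wedge\alpha
$$
is K\"{a}hler. Its Riemannian metric is $u\|\dd\pi(\cdot)\|^2+a(\alpha^2+\dd\varrho^2/4)$, with
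norm $|\cdot|$ and distance $d_a$.

For a function $f$ on $Y$ put $[f]:=|f|e^{-kF/2}$. Let $\mathcal{H}_k$ be the space of
holomorphic $f$ with $\|f\|^2:=\int[f]^2\,\dd\varrho\,\dd V_X<\infty$. It is the orthogonal sum
of the $H_l$, whose squared norms are multiplied by $\sqrt{2\pi/(ak)}\,e^{l^2/(2ak)}$. Let $P_k$
be the orthogonal projector onto $E_k$, and define $e_{z'}\in E_k$ by
$\langle f,e_{z'}\rangle=(P_kf)(z')\,e^{-kF(z')/2}$. For admissible $R$ set
$$
\widehat R_k(z,z'):=(R_ke_{z'})(z)\,e^{-kF(z)/2}.
$$
Suppose that $z,z'$ lie over $x,y$, and let $\bar u:=(u+u')/2$. Gaussian integration gives
\begin{align}
\widehat R_k(z,z')&=\sqrt{\frac{ak}{2\pi}}\;e^{-k(u-u')^2/(8a)}
\sum_le^{-(l-k\bar u)^2/(2ak)}R_{k,l}(x,y)\label{eq:cone1}\\
&=\frac{ak}{2\pi}\,e^{-k(u-u')^2/(8a)}\int_{\mathbb{R}}
e^{-ak\theta^2/2-ik\bar u\theta}R_k(e^{i\theta}x,y)\,\dd\theta,\label{eq:cone2}\\
R_k(x,y)&=\int_{\mathbb{R}}\widehat R_k(e^{\varrho/2}x,e^{\varrho/2}y)\,\dd\varrho.
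\label{eq:cone3}
\end{align}

\begin{lem}\label{lem:transfer}
The functions $\widehat R_k$ and $\|e_{z'}\|$ are polynomially bounded in $k$. Moreover,
$\widehat R_k$ is negligible outside any neighborhood of the compact set
$$
\{0<u=u'\le L_0,\ \ u\,\Phi(x)=u\,\Phi(y)\in\mathcal{O}\}.
$$
On this set its rate function equals $\mathcal{I}_R(x,y)$, for every $a$.
\end{lem}

\begin{proof}
The first two assertions follow from (\ref{eq:cone1}) and Lemma \ref{lem:hw}. Up to negligible
terms, the integrals (\ref{eq:cone2}) and (\ref{eq:cone3}) localize near $\theta=0$ and near
$u=|\nu|/|\Phi(x)|$. Each gives one inequality between the two rate functions.
\end{proof}

\subsubsection{Peak functions}

For $0<\eta\le1/2$ and $z\in Y^+$ put
$$
\mathsf{M}_\eta f(z):=\sup_{z''\in Y^+}e^{-(1-\eta)k\,d_a(z,z'')^2/2}\,[f](z'').
$$

\begin{lem}\label{lem:peak}
Let $Y_1\subset Y^+$ be compact and $G$-invariant, and fix $\eta$. For $z\in Y_1$ and $k\gg0$
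there is $p_z\in\mathcal{H}_k$ with the following properties, uniformly in $z$.
\begin{enumerate}
\item $\|p_z-p^0_z\|$ is negligible, where $p_z^0$ is supported in a ball about $z$ of
arbitrarily small fixed radius and
$[p_z^0]\le Ck^ne^{-(1-\eta/2)k\,d_a(z,\cdot)^2/2}$.
\item For every $f\in\mathcal{H}_k$,
$$
[f](z)\le|\langle f,p_z\rangle|+Ck^{-(r-2)/2}\,\mathsf{M}_\eta f(z)+Ce^{-ck}\|f\|.
$$
\item If $z'\in Y_1$ and $u'\le L_0/2$, then, with $N$ depending only on $d$ and $G$,
$$
|\langle e_{z'},p_z\rangle|\le Ck^Ne^{-k\,d_a(z,G\cdot z')^2/4}+Ce^{-ck}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Choose holomorphic coordinates $w$ centered at $z$ and a holomorphic quadratic polynomial $F_0$
such that $F=2\Re F_0+|w|^2+F_1$ with $F_1=o(|w|^2)$. This can be done with uniform
$\mathcal{C}^r$ bounds. Write $\dd\varrho\,\dd V_X=J\,\dd w$, where $J\in\mathcal{C}^{r-2}$, and
put $f=\tilde fe^{kF_0}$ and $W=\sqrt k\,w$. Given $\epsilon>0$, Taylor's formula yields, on a
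small fixed ball in $w$,
$$
e^{-kF_1}\frac{J}{J(0)}=\sum_{0\le j<r-2}k^{-j/2}T_j(W,\overline W)
+O\big(k^{-(r-2)/2}e^{\epsilon|W|^2}\big),
$$
with polynomials $T_j$ and $T_0=1$. The Bargmann projector $\mathsf{B}$ for the weight
$e^{-|W|^2}$ sends $W^I\overline W^{I'}$ to $\partial^{I'}W^I$. Define holomorphic polynomials by
$q_0=1$ and $q_j=-\sum_{m=1}^j\mathsf{B}(T_mq_{j-m})$, and let $q:=\sum_{j<r-2}k^{-j/2}q_j$.
Then
\begin{equation}\label{eq:q}
q\,e^{-kF_1}J/J(0)=1+T'+O\big(k^{-(r-2)/2}e^{2\epsilon|W|^2}\big),
\end{equation}
where $T'$ is a polynomial with bounded degree and coefficients, and $\mathsf{B}T'=0$. Take a
radial cut-off $\chi(w)$ equal to $1$ near $0$, and set
$p^0_z:=k^n\pi^{-n}J(0)^{-1}\chi\,q\,e^{kF_0}$. Then
\begin{equation}\label{eq:pairing}
\langle f,p_z^0\rangle=\pi^{-n}\int\chi\,\tilde f\,\bar q\,e^{-|W|^2-kF_1}\frac{J}{J(0)}\,\dd W.
\end{equation}
Insert (\ref{eq:q}). By rotational symmetry, the term $1+T'$ pairs only with boundedly many Taylor
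coefficients of $\tilde f$, and these are $O(k^C\|f\|)$. Since $\mathsf{B}T'=0$, its contribution
is $\tilde f(0)+O(e^{-ck})\|f\|$. Now $|\tilde f|=[f]\,e^{|W|^2/2+kF_1/2}$, and
$|w|/d_a(z,\cdot)\to1$ at $z$. So if $\epsilon$ and the ball are small enough, $p^0_z$ satisfies
the pointwise bound in 1 and the inequality in 2.

The form $\bar\partial p_z^0$ is compactly supported in $Y^+$ and has negligible norm. Let
$F_+:=a\max(\varrho,0)^2/2$. The measure $\dd\varrho\,\dd V_X$ is comparable to a smooth volume
form whose Ricci form is pulled back from $M$. For a large fixed $l_1$, that volume form and the
weight $(k-1)F_++l_1\varrho$ define a semipositive metric on the anticanonical bundle of $Y$,
with curvature $\ge ck\,\Omega$ on the support of $\bar\partial p^0_z$. We apply the
H\"{o}rmander--Demailly $L^2$ estimate \cite{D} on the Stein manifold obtained by deleting the
fibres over an ample divisor, and extend across them. Since $(k-1)F_++l_1\varrho\le kF+C$, we
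obtain a holomorphic $p_z$ with $\|p_z-p_z^0\|$ negligible. This proves 1 and 2.

Apply the submean inequality to $p_z-p_z^0$ near $z$, and to $p_z$ elsewhere. It gives
$[p_z]\le Ck^ne^{-k\,d_a(z,\cdot)^2/4}+Ce^{-ck}$ on $Y_1$. Now
$|\langle e_{z'},p_z\rangle|=[P_kp_z](z')$. As in (\ref{eq:cone1}), components of degree $l>L_0k$
are negligible at $z'$. So we may replace $P_k$ by the full isotypical projector, which is an
integral over $G$ against a function bounded by $d_k^2$. This proves 3.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose $L_0$ with $X_1\subset X_0$, and take $a=1$, $\eta=1/2$. Let $z'$ lie over $X_1$. By Lemma
\ref{lem:transfer}, $[e_{z'}](z)$ is negligible unless $z$ and $z'$ belong to
$Y_1:=\{1/C\le u\le L_0/2\}$. For $z'\in Y_1$ the function
$$
\Theta(z):=\min\big\{k\,d_a(z,G\cdot z')^2/4,\ B\Lambda\,d_a(z,G\cdot z')\big\}
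$$
is $2B\Lambda$-Lipschitz. Let $S:=\max_{Y_1}e^\Theta[e_{z'}]$. Since
$2B\Lambda t-kt^2/4\le4B^2\log k$ for all $t$, Lemma \ref{lem:peak} gives
$$
S\le Ck^N+Ck^{4B^2-(r-2)/2}\,S .
$$
As $h$ is smooth, we may take $r>2+8B^2$, and then $S\le2Ck^N$ for $k\gg0$. By (\ref{eq:cone3}),
$$
|\Pi'_k(x,y)|\le C_B\,k^N\exp\big(-\min\{ckD^2,\,cB\Lambda D\}\big),
$$
with $c$ and $N$ independent of $B$. Lemma \ref{lem:hw} also gives
$|\Pi_{k\nu}(x,y)|\le Ck^Ne^{-ck\Delta^2}$. The theorem follows by taking the geometric mean of
the two bounds.
\end{proof}

\section{Proof of Theorem \ref{thm:locus}}

\subsection{Preliminaries}\label{sec:normal}

Let $h$ be smooth. Let $m\in M$, $\mu:=\Phi(m)$, $K:=G_\mu$, $H:=G_m$ and
$\mathfrak{m}:=\mathfrak{k}\cap\mathfrak{h}^\perp$. The Marle--Guillemin--Sternberg normal form
(see \cite{BL}, \cite{SL}) identifies a neighborhood of $G\cdot m$ with a neighborhood of the zero
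section in $G\times_H(\mathfrak{m}\times\mathbb{V})$. Here $\mathbb{V}$ is a unitary $H$-module
with quadratic moment map $\Phi_{\mathbb{V}}$, and
\begin{equation}\label{eq:normal}
\Phi[g,\beta,\bv]=g\cdot\big(\mu+\beta+\Phi_{\mathbb{V}}(\bv)\big).
\end{equation}

\begin{lem}\label{lem:peakhw}
Suppose that $\mu\in\mathbb{Q}_{>0}\cdot\nu$, and let $\mathcal{N}$ be a neighborhood of
$\pi^{-1}(K\cdot m)$. For some $l\ge1$ with $l\mu\in\mathbb{N}\nu$, there is a highest weight
vector $s\in H_l$ of weight $l\mu$ whose modulus attains its maximum only in $\mathcal{N}$.
\end{lem}

\begin{proof}
Let $y\in\pi^{-1}(m)$, and let $l$ run through the multiples of an integer $q$ with
$q\mu\in\mathbb{N}\nu$. Let $v_l=v_q^{\otimes l/q}$ be a unit highest weight vector of weight
$l\mu$, and let $\Pi^{(l)}$ be the kernel of $H_l$. The function
$$
s(x):=\int_G\overline{\langle gv_l,v_l\rangle}\;\Pi^{(l)}(g^{-1}x,y)\,\dd g
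$$
is zero or a highest weight vector of weight $l\mu$. We use the bound
$|\Pi^{(l)}(x,y)|\le Cl^de^{-c\sqrt l\,\dist(\pi x,\pi y)}$ of \cite{MM}, and the scaling limit
(\cite{SZ}; see also \cite{P1})
$$
(\pi/l)^d\,e^{-i\sqrt l\langle\mu,\xi\rangle}\,\Pi^{(l)}\big(e^{-\xi/\sqrt l}y,y\big)
\longrightarrow e^{-\|\xi_M(m)\|^2/2}.
$$
For $x=y$, right translation by $H$ multiplies the integrand by a character with zero
differential. This character is trivial if $q$ is sufficiently divisible, and the integral is then
one over $G/H$. Substitute $g=e^{\xi/\sqrt l}$ with $\xi\in\mathfrak{h}^\perp$. Since
$e^{-i\sqrt l\langle\mu,\xi\rangle}\langle gv_l,v_l\rangle$ has a positive limit, dominated
convergence gives $s(y)\sim c\,l^{d-\dim(G/H)/2}$ with $c>0$. Away from $\pi^{-1}(G\cdot m)$ we
have $s=O(l^{-\infty})$. So for large $l$ the maxima of $|s|$ lie close to $\pi^{-1}(G\cdot m)$.
By Lemma \ref{lem:hw} they also lie in $\Phi^{-1}(\mu)$, hence in $\mathcal{N}$.
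\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:locus}]
By invariance we may assume that $\mathcal{U}$ contains $(y,g_0y)$, where
$\mu=\Phi(y)\in\mathbb{R}_{>0}\nu$ and $g_0\in K=G_\nu$. Suppose that $\mu$ is an irrational
multiple of $\nu$. Both restrict on $\mathfrak{h}$ to differentials of characters, so both vanish
there. Then $\nu\in\mathfrak{m}$, and by (\ref{eq:normal}) a small displacement of $y$ makes the
multiple rational. So we assume $\mu\in\mathbb{Q}_{>0}\nu$, and we choose $L_0$ with $y\in X_0$.

Let $0\le\chi\le1$ be a cut-off on $X$ with small support, equal to $1$ near $y$. Its average over
$K\times S^1$ is at least some $2c>0$ on a neighborhood $\mathcal{N}$ of $\pi^{-1}(K\cdot m)$.
Take $s$ from Lemma \ref{lem:peakhw}, and a highest weight vector $s_0$ in a non-zero
$H_{k_0,l_0}$. For large $j$, $s_j:=s_0s^j/\|s_0s^j\|$ is a highest weight vector in $E_k$, where
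$k=k(j)\to\infty$. The group $K$ acts on it by a character $e^{\lambda_k}$, so $|s_j|$ is
$K\times S^1$-invariant. The mass of $s_j$ concentrates in $\mathcal{N}$. Hence
$\langle\chi s_j,s_j\rangle\ge c$ in $L^2(X)$ for $j\gg0$.

Put $f:=\Pi'_k(\chi s_j)$, and $\phi(g):=e^{-\lambda_k}(g)\langle gf,f\rangle$ for $g\in K$. Then
$$
|\phi|\le1,\qquad |\phi(g)|\le C\sup\{|\Pi_k'(x,gx')|:x,x'\in\mathrm{supp}\,\chi\}.
$$
Let $\xi$ be a positive multiple of $\nu$ with $e^{2\pi\xi}=1$. Every weight of $E_k$ other than
$\lambda_k$ has a strictly smaller pairing with $\xi$. So $\theta\mapsto\phi(g_0e^{\theta\xi})$ is
a polynomial in $e^{-i\theta}$. Its constant term is the squared norm of the highest weight
component of $f$, which is at least $|\langle f,s_j\rangle|^2\ge c^2$. By Jensen's inequality,
$$
\max_{|\theta|\le\theta_0}|\phi(g_0e^{\theta\xi})|\ge c^{2\pi/\theta_0}
\qquad(0<\theta_0<\pi).
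$$
It remains to take $\theta_0$ and the support of $\chi$ small.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part 1}

We prove a more general statement, which is also needed for the lower bound.

\subsection{Preliminaries}

Let $\psi$ be a $G$-invariant \emph{complex} function on $M$ such that
$k|\psi|+|\partial\bar\partial\psi|$ is small, and put
$\omega_\psi:=\omega+\frac i2\partial\bar\partial\psi$. Let $R^\psi_{k,l}$ be the inverse of the
compression to $H_{k,l}$ of multiplication by $e^{-l\psi}\omega_\psi^d/\omega^d$. The resulting
endomorphism $R_k^\psi$ of $E_k$ is equivariant, has norm at most $2$, and depends holomorphically
on $\psi$. For real $\psi$, the kernel $\Pi'_k$ of the metric $he^{-\psi}$ is
\begin{equation}\label{eq:realpert}
\sum_{l\le L_0k}e^{-l(\psi(x)+\psi(y))/2}\,R^\psi_{k,l}(x,y).
\end{equation}
On $Y$ all the degrees are described by a single invariant multiplier,
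$$
1+\kappa:=e^{-k(u\psi+a\psi^2/2)}\,\omega_\psi^d/\omega^d .
$$
Indeed, integrating first in $\varrho$, we see that $f:=R_k^\psi e_{z'}$ satisfies
\begin{equation}\label{eq:equation}
\langle(1+\kappa)f,p\rangle=\langle e_{z'},p\rangle\qquad(p\in\mathcal{H}_k).
\end{equation}
Also $\|\kappa f\|\le C\|e^{|\varrho|}f\|\le C'\|f\|$, because $f\in E_k$.

For a positive continuous invariant function $b$ on $M$, define $\delta_b$ as in Definition
\ref{defn:delta}, with the length element multiplied by $\sqrt{2b}$.

\subsection{The proof}

Part 1 of Theorem \ref{thm:main} is the case $\psi_k=0$, $b=(r-2)/2$ of the following.

\begin{prop}\label{prop:upper}
Suppose that $b\le(r-2)/2$, and that $k|\psi_k|+|\partial\bar\partial\psi_k|\le k^{-b+o(1)}$
uniformly on $M$. Let $R=(R_k^{\psi_k})$. Then $\mathcal{I}_R\ge\delta_b$ on $X_0\times X_0$.
\end{prop}

\begin{proof}
Suppose that $\mathcal{I}_R(x,y)<L<\infty$. By Lemma \ref{lem:hw}, $(x,y)\in\mathcal{Y}_\nu$. Put
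$\mu:=\Phi(x)$ and $u_0:=|\nu|/|\mu|$, and identify $\tZ:=\{\Phi=\mu\}\subset X$ with its copy in
$\{u=u_0\}\subset Y$. Fix $a$ and a small $\eta$. By Lemma \ref{lem:transfer}, along a subsequence
there are $z'_k\to y$ and $z_{k,0}\to x$ in $Y$ such that $f_k:=R_ke_{z'_k}$ satisfies
$[f_k](z_{k,0})\ge e^{-L\Lambda}$.

Let $z$ be near $\tZ$ with $d_a(z,G\cdot y)>\eta$. Taking $p=p_z$ in (\ref{eq:equation}) and using
the three parts of Lemma \ref{lem:peak}, we get
$$
[f_k](z)\le k^{-b(z)+\eta}\,\mathsf{M}_\eta f_k(z)+Ce^{-ck}.
$$
So, as long as $d_a(z_{k,j},G\cdot y)>\eta$, we can choose a point $z_{k,j+1}$ such that
$$
[f_k](z_{k,j+1})\ge k^{b(z_{k,j})-2\eta}\,e^{(1-\eta)k\ell_j^2/2}\,[f_k](z_{k,j}),
\qquad \ell_j:=d_a(z_{k,j},z_{k,j+1}).
$$
The values of $[f_k]$ increase along this chain. By Lemma \ref{lem:transfer}, all its points are
therefore within $o(1)$ of $\tZ$. Since $[f_k]$ is polynomially bounded, the chain stops, and
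$$
\sum_j\Big(\big(b(z_{k,j})-2\eta\big)\log k+\tfrac12(1-\eta)k\ell_j^2\Big)\le(L+o(1))\Lambda.
$$
In particular $\max_j\ell_j\to0$. By the arithmetic--geometric mean inequality,
$$
\sum_j\sqrt{2(1-\eta)\big(b(z_{k,j})-2\eta\big)}\;\ell_j\le L+o(1).
$$
Join consecutive points by almost shortest arcs. Let $k\to\infty$ and then $\eta\to0$. By the
Arzel\`{a}--Ascoli theorem and lower semicontinuity of length, we obtain a Lipschitz curve
$\gamma_a$ in $\tZ$, from $x$ to $G\cdot y$, with
$$
\int\sqrt{2b}\,\Big(u_0\|\dd\pi(\dot\gamma_a)\|^2+a\,\alpha(\dot\gamma_a)^2\Big)^{1/2}\le L.
$$
Finally let $a\to\infty$. After reparametrization, a subsequence of the $\gamma_a$ converges to a
horizontal curve in $\tZ$. Hence $\delta_b(x,y)\le L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part 2, and of Theorem \ref{thm:smooth}}

The plan is to perturb a smooth metric by an invariant function oscillating like
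$e^{2i\Lambda\varphi}$, where the Hamiltonian flow of $\varphi$ follows an almost shortest curve.
A weighted maximum principle then shows that the perturbed kernel cannot decay along that curve
faster than Proposition \ref{prop:upper} requires.

\subsection{Preliminaries}

Here $h$ is smooth and $a=1$. Fix $\mu\in\Phi(M)\cap\mathcal{C}(\mathcal{O})$, and put $K:=G_\mu$,
$u_0:=|\nu|/|\mu|$, $Z:=\Phi^{-1}(\mu)\subseteq M$ and $\tZ:=\pi^{-1}(Z)$. We again place $\tZ$ at
height $u=u_0$ in $Y$, so that $|\bv|^2=u_0\|\dd\pi(\bv)\|^2$ for horizontal $\bv$.

For a real function $\varphi$ on an open subset of $M$, define the vector field $\Upsilon_\varphi$
on $Y^+$ by $\Omega(\Upsilon_\varphi,\cdot)=\dd\varphi$. It is horizontal and preserves $u$. If
$\varphi$ is $\mathfrak{g}$-invariant, it also preserves $\Phi$.

\subsubsection{Singular fibres}

The fibre $Z$ is connected \cite{Ki}. It has a unique open dense orbit type stratum $Z^0$, and
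$Z^0/K$ is a connected symplectic manifold \cite{SL}. Put $\tZ^0:=\pi^{-1}(Z^0)$. The stabilizer
of $m\in Z^0$ acts on $\pi^{-1}(m)$ by a character, which is locally constant up to conjugation.
Thus $\mathcal{P}:=\tZ^0/K$ is a connected manifold, on which $S^1$ acts with constant stabilizer
and quotient $Z^0/K$.

Since $\mu\in\mathfrak{k}$ and $\alpha(\mu_X)=-|\mu|^2\neq0$ on $\tZ$, every tangent vector of
$\mathcal{P}$ has a horizontal lift to $\tZ^0$. The length of the shortest such lift defines an
$S^1$-invariant Riemannian metric on $\mathcal{P}$. We denote its distance by $d_{\mathcal{P}}$.

\begin{lem}\label{lem:strata}
Let $x,y\in\tZ$ and $\eta>0$. Then $\delta(x,y)<\infty$, and there are $x',y'\in\tZ^0$,
arbitrarily close to $x,y$, with $d_{\mathcal{P}}(x',y')\le\delta(x,y)+\eta$.
\end{lem}

\begin{proof}
By (\ref{eq:normal}), every $x_0\in\tZ$ is the origin of a smooth chart of $X$ in which $\tZ$ is
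the product of a vector space and the cone $\Gamma:=\Phi_{\mathbb{V}}^{-1}(0)$. Hence any two
points of $\tZ$ are joined by a Lipschitz curve in $\tZ$. Acting by a variable element of
$\exp(\mathbb{R}\mu)$ makes this curve horizontal, so $\delta(x,y)<\infty$.

In the chart, $\tZ^0$ corresponds to the principal stratum $\Gamma^0$ of $\Gamma$, which is
dilation invariant. It is also connected. Indeed, the quotient of $\Gamma$ by the identity
component $H^\circ$ is homeomorphic to the irreducible variety
$\mathbb{V}/\!/H^\circ_{\mathbb{C}}$, and $\Gamma^0/H^\circ$ is Zariski open in it \cite{Sj}.

Near $\tZ$ choose a Riemannian metric on $X$, with distance $d_*$, which equals $|\cdot|$ on
$\ker\alpha$ and makes $\mu_X$ orthogonal to $\ker\alpha$. Then $\tZ^0\to\mathcal{P}$ does not
increase lengths. Given $x',x''\in\tZ^0$ near $x_0$, follow their rays almost to the origin, and
join the two rays there by a rescaled copy of a fixed curve in the principal stratum. This shows
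that, for any $\epsilon>0$,
$$
d_{\mathcal{P}}(x',x'')\le(1+\epsilon)\big(d_*(x',x_0)+d_*(x_0,x'')\big)
$$
for all $x',x''\in\tZ^0$ in some open neighborhood $\mathcal{N}(x_0)$ of $x_0$.

Now let $\gamma$ be a curve as in Definition \ref{defn:delta}. By Cousin's lemma there are a
partition $(\tau_j)$ and tags $\tau_j'\in[\tau_{j-1},\tau_j]$ such that
$\gamma([\tau_{j-1},\tau_j])\subset\mathcal{N}(\gamma(\tau'_j))$. Approximate each
$\gamma(\tau_j)$ by a point of $\tZ^0$, and add the resulting inequalities.
\end{proof}

\subsubsection{A geodesic and its Hamiltonian}

The projection to $M/G$ of a shortest curve may cross itself, so the Hamiltonian has to be
multivalued. If $\iota:\mathcal{T}\to M$ is a local diffeomorphism and $\varphi$ is a function on
$\mathcal{T}$, each point of $\mathcal{T}$ defines a local function on $M$. We call it a
\emph{branch} of $\varphi$.

\begin{lem}\label{lem:geodesic}
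Let $b_0>0$, and let $U,V\subseteq X$ be open with $(U\times V)\cap\mathcal{W}_\nu=\emptyset$.
Suppose that $\sqrt{2b_0}\,\delta(x,y)<L$ for some $x\in U\cap\tZ$ and $y\in V\cap\tZ$. Then there
exist a smooth invariant function $b\ge b_0$ on $M$, a point $y_0\in V\cap\tZ^0$, an embedded
horizontal arc $\gamma:[-\tau_0,\tau_1]\to\tZ^0$ with $\tau_0,\tau_1>0$, and a smooth function $t$
near $\gamma$ in $\tZ^0$, with the following properties.
\begin{enumerate}
\item $\gamma(0)\in K\cdot y_0$, $\gamma(\tau_1)\in U$, $t(\gamma(0))=0$, $t<L$, and
$t\le\delta_b(\cdot,y_0)$.
\item $\dd t(\bv)\le\sqrt{2b}\,|\bv|$ for horizontal $\bv\in T\tZ^0$, and
$\dd t(\dot\gamma)=|\dot\gamma|^2=2b$.
\item There are a $G$-equivariant local diffeomorphism $\iota:\mathcal{T}\to M$ and smooth real
invariant functions $\varphi,\chi$ on $\mathcal{T}$, with $\chi$ compactly supported, as follows.
The curve $\pi\circ\gamma$ has a lift to $\mathcal{T}$ near which $\chi=1$, and the corresponding
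branch $\varphi_1$ satisfies $\Upsilon_{\varphi_1}=\dot\gamma$ along $\gamma$. Distinct points of
$\mathrm{supp}\,\chi$ over the same point of $M$ give branches whose differentials there differ by
at least some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:strata}, the images of $V$ and $U$ in $\mathcal{P}$, which are disjoint, are
joined by a curve of length less than $L/\sqrt{2b_0}$. Let $\phi$ be a smooth proper function on
$Z^0/K$ vanishing near the image of this curve, and put $b_\infty:=b_0+|\dd\phi|^2$. The metric
$2b_\infty|\cdot|^2$ on $\mathcal{P}$ is $S^1$-invariant and complete; let $d_\infty$ be its
distance. The two images are joined by a minimizing geodesic $\bar\gamma$ of length less than $L$.
We parametrize it so that $|\dot{\bar\gamma}|^2=2b_\infty$.

After shortening $\bar\gamma$ at both ends, we may assume that its segment over $[0,\tau_1]$ joins
the two images, and that it is minimizing on an open interval containing $[-2\tau_0,\tau_1]$, for
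some small $\tau_0$. By continuity of the cut time, this persists under small changes of the
initial vector. If $\dim Z^0/K>0$, this dimension is at least two, so the unit vectors tangent to
$S^1$-orbits have codimension at least two. By Sard's theorem we may then assume that $\bar\gamma$
is never tangent to these orbits.

The function
$$
t:=d_\infty\big(\bar\gamma(-2\tau_0),\cdot\big)
-d_\infty\big(\bar\gamma(-2\tau_0),\bar\gamma(0)\big)
$$
is smooth and less than $L$ near $\bar\gamma([-\tau_0,\tau_1])$, and
$t\le d_\infty(\bar\gamma(0),\cdot)$. Let $\gamma$ be a lift of $\bar\gamma$ by shortest horizontal
vectors, with $\gamma(\tau_1)\in U$. Choose $b\ge b_0$ smooth, $G$-invariant, and equal to
$b_\infty$ over the compact $d_\infty$-ball of radius $2L$ about $\bar\gamma(0)$. This is possible
because $G\cdot Z^0\cong G\times_KZ^0$ is a submanifold of $M$. A horizontal curve in $\tZ$ which
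starts on $K\cdot\gamma(0)$ and has $\delta_b$-length less than $L$ stays over that ball. This
proves 1 and 2.

To prove 3, put $\zeta:=\pi\circ\gamma$. By uniqueness of shortest lifts, $\dot\zeta(\tau)$ is
fixed by the stabilizer of $\zeta(\tau)$. Let $\Sigma\subset TM$ be the union of the orbits
$G\cdot\dot\zeta(\tau)$, for $\tau$ in a slightly larger open interval. Two of these orbits
coincide exactly when the corresponding velocities of $\bar\gamma$ agree modulo $S^1$. The geodesic
flow descends to the quotient by $S^1$. Hence $\Sigma$ is a manifold, and $\Sigma/G$ is a point,
an arc or a circle. If $\dim Z^0/K=0$, it is a point. Otherwise $\zeta$ is nowhere tangent to the
$G$-orbits. In both cases $\Sigma\to M$ is an immersion, and the image of its tangent space at
$\bv\in T_mM$ is $\mathfrak{g}_M(m)+\mathbb{R}\bv$. Since $\dd\Phi(\bv)=0$, the covector
$\omega(\bv,\cdot)$ vanishes on this image.

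Let $\mathcal{T}$ be a small invariant neighborhood of the zero section in the normal bundle of
this immersion, and let $\iota$ be the normal exponential map. Set
$\varphi(\bv,\bn):=u_0\,\omega(\bv,\bn)$. The branch at $(\bv,0)$ has differential
$u_0\,\omega(\bv,\cdot)$, so $\Upsilon_{\varphi_1}=\dot\gamma$ along $\gamma$. The map
$\mathcal{T}\to T^*M$ given by the differentials of the branches is an immersion and is injective
on $\Sigma$. It is therefore injective near the compact set
$G\cdot\dot\zeta([-\tau_0,\tau_1])$. Take $\chi$ supported in such a neighborhood and equal to $1$
near that set. The constant $c$ exists by compactness.
\end{proof}

\subsubsection{Oscillating multipliers}

The next lemma says that multiplication by $e^{2i\Lambda\varphi}$, tested against holomorphic
functions, acts as a damped translation along $\Upsilon_\varphi$. We use the functions $p_z^0$ of
Lemma \ref{lem:peak} with $r=3$, so that $q=1$, and with sufficiently small support.

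\begin{lem}\label{lem:osc}
Let $z_k\to z_*\in Y^+$. Near $z_*$, let $\varphi,b,\Xi$ be smooth real functions, with $\varphi$
pulled back from $M$, and let $\beta_k$ be functions bounded by $k^{o(1)}$ in every
$\mathcal{C}^j$ norm. Let $f_k\in\mathcal{H}_k$ have polynomially bounded norms and satisfy
$[f_k]\le S_ke^{-\Lambda\Xi}$ near $z_*$, where $S_k\ge e^{-C\Lambda}$. Let $z_k^-$ be the image
of $z_k$ under the flow of $\Upsilon_\varphi$ at time $-\Lambda/k$. Then
\begin{multline*}
\big|\langle k^{-b}\beta_ke^{2i\Lambda\varphi}f_k,\,p^0_{z_k}\rangle\big|\\
=k^{-b(z_k)-|\Upsilon_\varphi(z_k)|^2/2}
\Big(|\beta_k(z_k)|\,[f_k](z_k^-)+O(k^{-1/3})\,S_ke^{-\Lambda\Xi(z_k^-)}\Big).
\end{multline*}
\end{lem}

\begin{proof}
Use (\ref{eq:pairing}) at $z_k$, and put $W_0:=-\sqrt{\log k}\;\Upsilon_\varphi(z_k)$. The linear
part of $2i\Lambda\varphi$ is $W_0\cdot\overline W-W\cdot\overline W_0$. Remove this part and the
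constant $k^{-b(z_k)}e^{2i\Lambda\varphi(z_k)}$ from
$k^{-b}\beta_ke^{2i\Lambda\varphi}e^{-kF_1}J/J(0)$. By Taylor's formula, for any $N$ what remains
is
$$
\beta_k(z_k)+T_k(W,\overline W)+O\big(k^{-N}e^{|W|^2/8}\big),
$$
where $T_k$ is a polynomial of bounded degree with coefficients $O(k^{-1/2+o(1)})$. Since
$[f_k]\le S_ke^{-\Lambda\Xi(z_k)}e^{C\sqrt{\log k}\,|W|}$, the remainder contributes
$O(k^{C'-N})S_ke^{-\Lambda\Xi(z_k)}$, with $C'$ independent of $N$. For large $N$ this is within
the stated error.

Up to a negligible error we may replace the cut-off by the indicator of a ball of radius
$c\sqrt k$ about $W_0$. We are left with
$$
\pi^{-n}\int\big(\beta_k(z_k)+T_k\big)\,g(W)\,e^{-|W-W_0|^2}\,\dd W,\qquad
g:=\tilde f_k\,e^{|W_0|^2-2W\cdot\overline W_0}.
$$
Expand $T_k$ about $W_0$ and use rotational symmetry. Up to a negligible error, the integral is
$\beta_k(z_k)g(W_0)$ plus finitely many derivatives of $g$ at $W_0$ with coefficients
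$O(k^{-1/2+o(1)})$. Writing $W=W_0+W'$, we have
$$
|g|=[f_k]\,\exp\Big(-\tfrac12|W_0|^2+\tfrac12|W'|^2-\Re(W'\cdot\overline W_0)+\tfrac12kF_1\Big).
$$
For $|W'|\le1$ this is at most $k^{-|\Upsilon_\varphi(z_k)|^2/2+o(1)}S_ke^{-\Lambda\Xi(z_k^-)}$.
By Cauchy's estimates, the same bound holds for the derivatives of $g$ near $W_0$. At $z_k^-$ both
$W'$ and $kF_1$ are $O(k^{-1/2+o(1)})$, and the lemma follows.
\end{proof}

\subsection{The proof}

\begin{prop}\label{prop:lower}
Let $h$ be smooth and assume that the ladder occurs. Let $b_0>0$, let $U,V\subseteq X_0$ be open,
and suppose that $\sqrt{2b_0}\,\delta<L<\infty$ at some point of $U\times V$. Then for infinitely
many $k$ there is a smooth real invariant function $\psi'_k$, with
$\|\psi'_k\|_{\mathcal{C}^j}\le C_j\,k^{-1-b_0}\Lambda^j$ for all $j\ge0$, such that the kernel of
the metric $he^{-\psi'_k}$ satisfies $\sup_{U\times V}|\Pi_k'|>e^{-L\Lambda}$.
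\end{prop}

\begin{proof}
If $U\times V$ meets $\mathcal{W}_\nu$, take $\psi'_k=0$ and apply Theorem \ref{thm:locus}.
Otherwise apply Lemma \ref{lem:geodesic} and set
$$
\psi_k(m):=k^{-1-b(m)}\sum_{\iota(m')=m}\chi(m')\,e^{2i\Lambda\varphi(m')}.
$$
These complex functions are smooth and invariant. They obey the stated $\mathcal{C}^j$ bounds,
and the hypothesis of Proposition \ref{prop:upper} with $r$ large.

\medskip\noindent\textit{Step 1: the weight.}
The branch $\varphi_1$ defines a vector field $\Upsilon_1$ near the arc $\gamma$ in $Y$. Choose
flow box coordinates $(\tau,\bn)$ with $\Upsilon_1=\partial_\tau$ and $\gamma=\{\bn=0\}$. Let
$Q:=\{-\tau_0\le\tau\le\tau_1,\ |\bn|\le\rho\}$. For small $\rho$, the set $Q\cap\tZ$ is contained
in $\tZ^0$ and is a union of flow lines. Extend $t$ smoothly to $Y$, and define $\tilde t$ by
$$
\partial_\tau\tilde t=b+\tfrac12|\Upsilon_1|^2,\qquad \tilde t=t\ \text{ on }\{\tau=0\}.
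$$
By property 2, $\partial_\tau(\tilde t-t)$ is non-negative on $\tZ^0$ and vanishes on $\gamma$.
Hence $\tilde t-t=O(|\bn|^2)$ on $\tZ^0$. For a large fixed $C_1$ and any $\eta>0$, the function
$\Xi:=\tilde t+\eta\tau-C_1|\bn|^2$ therefore satisfies
\begin{equation}\label{eq:Xi}
\Xi\le t+\eta\tau-|\bn|^2\qquad\text{on }Q\cap\tZ.
\end{equation}

At a point of $Q\cap\tZ$, let $\varphi_1,\dots,\varphi_s$ be the branches coming from
$\mathrm{supp}\,\chi$. Their vector fields are horizontal and tangent to $\tZ^0$. For a
multi-index $\bj\in\mathbb{N}^s\setminus\{0\}$ put $\varphi_\bj:=\sum_mj_m\varphi_m$,
$\Upsilon_\bj:=\Upsilon_{\varphi_\bj}$ and
$$
\varepsilon_\bj:=\dd\Xi(\Upsilon_\bj)-|\bj|\,b-\tfrac12|\Upsilon_\bj|^2
=\tfrac12|\bp|^2-|\bj|\,b-\tfrac12|\Upsilon_\bj-\bp|^2 .
$$
Here $\bp$ is the vector representing $\dd\Xi$ on the horizontal subspace of $T\tZ^0$. Along
$\gamma$, property 2 shows that $\dot\gamma$ represents $\dd t$ on this subspace. So
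$\bp=\Upsilon_1+O(\rho+\eta)$ and $|\bp|^2=2b+O(\rho+\eta)$. Write $\mathbf{1}:=(1,0,\dots,0)$.
For small $\rho$ and $\eta$ we obtain
\begin{equation}\label{eq:dominance}
\varepsilon_{\mathbf{1}}=\eta,\qquad\varepsilon_\bj<0\quad(\bj\neq\mathbf{1}).
\end{equation}
Indeed, the equality holds by the definition of $\Xi$. The inequality follows from $b\ge b_0$ when
$|\bj|\ge2$, and from property 3 when $|\bj|=1$. We also require that $\eta\tau_1<\rho^2$, and
that the part of $\tZ$ in the face $\tau=\tau_1$ lies in $U\cap\{\Xi<L\}$.

\medskip\noindent\textit{Step 2: the maximum principle.}
Since $(\gamma(0),y_0)\in\mathcal{W}_\nu$, Theorem \ref{thm:locus} and Lemma \ref{lem:transfer}
provide, along a subsequence, points $z_k'\to y_0$ in $Y$ such that $[e_{z_k'}]\ge e^{-o(\Lambda)}$
at points tending to $\gamma(0)$. Put
$$
S_k:=\max\Big\{e^{\Lambda\Xi(z)}\big[R_k^{\zeta\psi_k}e_{z'_k}\big](z):
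z\in Q,\ \zeta\in\mathbb{C},\ |\zeta|\le1\Big\}.
$$
The value $\zeta=0$ shows that $S_k\ge e^{-o(\Lambda)}$. By holomorphy in $\zeta$, the maximum is
attained at some $(z_k^*,\zeta_k)$ with $|\zeta_k|=1$. We may assume that $z_k^*\to z_*$. Let
$R:=(R_k^{\zeta_k\psi_k})$ and $f_k:=R_ke_{z'_k}$. By Lemma \ref{lem:transfer}, $z_*\in\tZ$. By
the same lemma and Proposition \ref{prop:upper},
\begin{equation}\label{eq:sandwich}
t(z_*)\le\delta_b(z_*,y_0)\le\mathcal{I}_R(z_*,y_0)\le\Xi(z_*).
\end{equation}
By (\ref{eq:Xi}), $|\bn|^2\le\eta\tau$ at $z_*$. This excludes the faces $\tau=-\tau_0$ and
$|\bn|=\rho$.

Suppose that $z_*$ is interior to $Q$. Then $[f_k]$ and $[e_{z_k'}]$ are at most
$S_ke^{-\Lambda\Xi}$ near $z_*$. Let $z_k$ be the image of $z_k^*$ under the flow of $\Upsilon_1$
at time $\Lambda/k$. By (\ref{eq:equation}),
\begin{equation}\label{eq:balance}
\langle\kappa f_k,p^0_{z_k}\rangle=\langle e_{z'_k}-f_k,p^0_{z_k}\rangle+O(e^{-ck}).
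\end{equation}
Near $z_*$ we have, for any $N$,
$$
\kappa=\sum_{1\le|\bj|<N}\zeta_k^{|\bj|}\,k^{-|\bj|b}\,\beta_{\bj,k}\,e^{2i\Lambda\varphi_\bj}
+O\big(k^{-Nb_0+o(1)}\big),
$$
with amplitudes $\beta_{\bj,k}$ as in Lemma \ref{lem:osc}. Since $\chi=1$ on the first branch,
$$
\beta_{\mathbf{1},k}=-u-\|\dd\varphi_1\|^2\log k+o(1),
$$
which is bounded away from zero.

Divide (\ref{eq:balance}) by $S_ke^{-\Lambda\Xi(z_k)}$ and apply Lemma \ref{lem:osc}, recalling
that $\Lambda^2/k=\log k$. The right hand side is $O(1)$. On the left, the remainder contributes
$O(k^{C-Nb_0})$ with $C$ independent of $N$, and the term of index $\bj$ is at most
$k^{\varepsilon_\bj(z_*)+o(1)}$. By (\ref{eq:dominance}), for large $N$ all these contributions
are bounded, except that of $\bj=\mathbf{1}$. For that index $z_k^-=z_k^*$, where
$[f_k]=S_ke^{-\Lambda\Xi}$, so its term has modulus $k^{\eta+o(1)}$. This is a contradiction.

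Hence $z_*$ lies on the face $\tau=\tau_1$. So $(z_*,y_0)\in U\times V$, and (\ref{eq:sandwich})
gives $\mathcal{I}_R(z_*,y_0)<L$.

\medskip\noindent\textit{Step 3: real perturbations.}
Absorb $\zeta_k$ into $\psi_k$. By Step 2 there are $L'<L$ and points $(x_k,y_k)$, converging in
$U\times V$ along a subsequence, with $|R_k^{\psi_k}(x_k,y_k)|\ge e^{-L'\Lambda}$. Define
$\theta_k$ by $2i\theta_k=\psi_k(x_k)+\psi_k(y_k)$. For $w\in\mathbb{C}$ put
$\psi^w:=\Re\psi_k+w\,\Im\psi_k$, $\theta^w:=\Re\theta_k+w\,\Im\theta_k$, and
$$
\phi_k(w):=\sum_{l\le L_0k}e^{il\theta^w-l(\psi^w(x_k)+\psi^w(y_k))/2}\,
R_{k,l}^{\psi^w}(x_k,y_k).
$$
On any fixed disc $|w|\le T$ and for $k\gg0$, the function $\phi_k$ is holomorphic and
polynomially bounded. Moreover $\phi_k(i)=R_k^{\psi_k}(x_k,y_k)$. In the upper half disc, the
harmonic measure of $[-T,T]$ seen from $i$ tends to $1$ as $T\to\infty$. By the two constants
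theorem, for a large fixed $T$ there are $w_k\in[-T,T]$ with $|\phi_k(w_k)|>e^{-L\Lambda}$. Take
$\psi_k':=\psi^{w_k}$. By (\ref{eq:realpert}), $\phi_k(w_k)$ is the value of the kernel $\Pi'_k$
of $he^{-\psi_k'}$ at $(e^{i\theta^{w_k}}x_k,y_k)$, and this point lies in $U\times V$ for
$k\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Take $U_1\Subset U$ and $V_1\Subset V$ from a countable basis of $X$, positive rationals $L<L'$,
and integers $L_0,k_0$. Consider two subsets of $\mathcal{M}^r$:
\begin{itemize}
\item $\mathcal{F}$ consists of the metrics for which $|\Phi|\ge5|\nu|/L_0$ on $U\cup V$, and
$\sqrt{r-2}\,\delta\le L$ at some point of $\overline U_1\times\overline V_1$;
\item $\mathcal{G}$ consists of the metrics for which $\sup_{U\times V}|\Pi_k'|>e^{-L'\Lambda}$
for some $k\ge k_0$.
\end{itemize}
The set $\mathcal{G}$ is open. The set $\mathcal{F}$ is closed by the Arzel\`{a}--Ascoli theorem,
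since $\Phi$, $\alpha$ and $\omega$ depend continuously on $h$ in the uniform norm.

If $\mathcal{F}\setminus\mathcal{G}$ had non-empty interior, this interior would contain a smooth
metric $h$. Apply Proposition \ref{prop:lower} to $h$, with $L'$ in place of $L$ and with $b_0$
slightly larger than $(r-2)/2$. Then $k^{-1-b_0}\Lambda^r\to0$, so the metrics
$he^{-\psi'_k}\in\mathcal{G}$ converge to $h$ in $\mathcal{M}^r$. This is a contradiction.

Thus the countably many sets $\mathcal{F}\setminus\mathcal{G}$ are closed and nowhere dense. For
a metric outside their union we have $\mathcal{I}\le\sqrt{r-2}\,\delta$ on $X'\times X'$, and
part 1 gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We may assume that $B_k\le\log k$. Repeat the previous argument in $\mathcal{M}^\infty$, with the
condition $\delta\le L$ in $\mathcal{F}$ and the threshold $2e^{-B_k\Lambda}$ in $\mathcal{G}$.
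Given a $\mathcal{C}^j$-neighborhood of $h\in\mathcal{F}$, apply Proposition \ref{prop:lower} with
$b_0>j/2$. Since $B_k\to\infty$, it produces elements of $\mathcal{G}$ in that neighborhood. So
$\mathcal{F}\setminus\mathcal{G}$ is again nowhere dense. By Lemma \ref{lem:strata}, $\delta$ is
finite on all of $\mathcal{Y}_\nu$, and the theorem follows.
\end{proof}

\end{document}
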